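\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\numberwithin{equation}{section}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\kav}{\overline{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Stability of circles under the free elastic flow]{A short proof of the stability of circles under the free elastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miura and Wheeler proved that the free elastic flow of a closed planar curve near a multiply-covered circle converges, once divided by its length, to a round circle centred at the origin.
We give a short proof of this theorem.
It rests on an exact identity, obtained by completing a square, for the evolution of the product of length and elastic energy.
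The argument also gives an explicit basin of attraction for every non-zero turning number.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth immersed closed curve $\gamma:\S^1\to\R^2$, where $\S^1:=\R/\Z$, with length $L$, unit normal $\nu$ and signed curvature $k$.
Moving it by the negative $L^2(ds)$-gradient of the elastic energy $\frac12\int k^2\,ds$, with no constraint or penalty on $L$, gives the \emph{free elastic flow}
\begin{equation}
\label{FEF}
\tag{FEF}
\partial_t\gamma=-F\nu\,,\qquad F:=k_{ss}+\frac12k^3\,,\qquad \gamma(\cdot,0)=\gamma_0\,.
\end{equation}
By a result of Dziuk--Kuwert--Sch\"atzle, this flow never becomes singular.

\begin{theorem}[{\cite[Theorem 3.2]{DKS02}}]
\label{thm:global}
For every smooth immersion $\gamma_0:\S^1\to\R^2$, problem \eqref{FEF} has a unique smooth solution $\gamma:\S^1\times[0,\infty)\to\R^2$.
\end{theorem}

An $\omega$-fold covered circle, or \emph{$\omega$-circle}, expands under \eqref{FEF}, its radius $\rho$ obeying $(\rho^4)'=2$.
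Miura--Wheeler \cite[Theorem 1.2]{MW25} showed that these solutions attract, after rescaling, all curves for which $L^3\int k_s^2\,ds$ is small.
They combine the decay of $\int k_s^2\,ds/(\int k^2\,ds)^3$ with two-sided length bounds, a life-span estimate and an iteration in time.

Three later works are close to the present one.
Andrews--Wheeler \cite{AW25} assume only that the oscillation $L\int(k-\kav)^2\,ds$ is small, and find sharp rates.
They split its time derivative into a quadratic form, treated by Fourier series, and twelve remainder terms; a further estimate then allows them to invoke \cite{MW25}.
Miura--Wheeler \cite{MW26} extend this spectral method to the speeds $k_{ss}+ck^3$, with convergence up to translations.
For $\omega=1$, Novaga \cite{N26} proves that $L\int k^2\,ds$ is non-increasing once it is at most $4\pi^2+\frac83$, by completing a square and then using Fourier estimates and a numerical case analysis.

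\subsection{Main result}

We reprove the theorem of Miura--Wheeler in the following stronger form.

\begin{theorem}[Stability of $\omega$-circles]
\label{thm:stability}
Let $\gamma_0:\S^1\to\R^2$ be a smooth immersion with absolute turning number $\omega\geq1$, and suppose that
\begin{equation}
\label{eq:hyp}
\Big(L[\gamma_0]\int_{\gamma_0}k^2\,ds\Big)^{1/2}\leq 2\omega\pi+\frac14\,.
\end{equation}
This is the case in particular if
\begin{equation}
\label{eq:hypMW}
L[\gamma_0]^3\int_{\gamma_0}k_s^2\,ds<\varepsilon(\omega):=4\pi^3\omega\,.
\end{equation}
Let $\gamma$ solve \eqref{FEF}.
Then, as $t\to\infty$ and up to reparametrisation, the curves $\eta(\cdot,t):=\gamma(\cdot,t)/L(t)$ converge smoothly to the $\omega$-circle of radius $\frac1{2\omega\pi}$ centred at the origin.
\end{theorem}

\begin{rmk}
\label{rmk:rate}
The polynomial decay found in \cite{MW25} is recovered as well: for all $m\geq1$ and $c_1<\frac78$,
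\[
\vn{k_{s^m}}_\infty\leq C(m,c_1,\gamma_0)\,(1+t)^{-(m+1+c_1)/4}\,.
\]
For comparison with \eqref{eq:hypMW}, the threshold produced in \cite{MW25} is below $10^{-3}$ and is $O(\omega^{-6})$.
For $\omega=1$, condition \eqref{eq:hyp} reads $L\int k^2\,ds\leq4\pi^2+\pi+\frac1{16}$, which includes the range in \cite{N26}.
\end{rmk}

Like \cite{AW25,MW26,N26}, we follow the quantity $L\int k^2\,ds$.
The new idea is to expand the curvature around its \emph{quadratic} mean rather than its average.
All terms involving derivatives of $k$ then fit into one square, and a single cubic term is left over (Lemma \ref{lem:identity}).
That term is harmless unless the curvature is negative somewhere, and in that event the square absorbs it (Proposition \ref{prop:decay}).
No spectral analysis, rescaled flow equation or iteration is needed.

The remaining steps are routine.
Derivatives of curvature are bounded by the interpolation method of \cite{DKS02}, much as in \cite{MW26}.
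The centre is located by integrating a velocity in time, as in \cite{MW25}; applying this to $\gamma+\frac{L}{2\omega\pi}\nu$ in place of $\gamma$ gives the answer in one step.
We take for granted only Theorem \ref{thm:global} and the classical inequalities listed in Section \ref{subsec:ineq}.

\subsection{Open problems}

We do not know the largest constant that can replace $\frac14$ in \eqref{eq:hyp}.
Our proof shows that no smallness is needed for a flow that \emph{remains} locally convex (Remark \ref{rmk:convex}), and one may ask whether local convexity of $\gamma_0$ alone is enough.
The method gives no information for $\omega=0$, where the lemniscate of Bernoulli is conjectured to be stable \cite{MW25}.

\section{Preliminaries}

\subsection{Notation}

We write $s$ for arc-length, $\tau:=\gamma_s$, and $\nu$ for the counterclockwise rotation of $\tau$ by $\pi/2$, so that $\tau_s=k\nu$.
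Integrals and the norms $\vn{\cdot}_p$ are taken over the whole curve with respect to $ds$.
A bar denotes the average, and a prime the time derivative.
Since \eqref{FEF} does not depend on the orientation, we assume that $\int k\,ds=2\omega\pi>0$; this number is constant along the flow.

The quadratic mean of the curvature and the \emph{deficit} are
\[
\mu:=\Big(\frac1L\int k^2\,ds\Big)^{1/2}\,,\qquad
D:=\Big(L\int k^2\,ds\Big)^{1/2}-2\omega\pi=L(\mu-\kav)\,.
\]
Thus $D\geq0$, condition \eqref{eq:hyp} says that $D(0)\leq\frac14$, and
\begin{equation}
\label{eq:osc}
D(D+4\omega\pi)=L\int(k-\kav)^2\,ds\,.
\end{equation}

\subsection{Evolution equations}

Differentiating \eqref{FEF} in $u\in\S^1$ gives $\partial_t\gamma_u=|\gamma_u|(kF\tau-F_s\nu)$, from which follow the usual formulae
\begin{equation}
\label{eq:evol}
(ds)_t=kF\,ds\,,\quad [\partial_t,\partial_s]=-kF\,\partial_s\,,\quad \nu_t=F_s\tau\,,\quad k_t=-F_{ss}-k^2F\,.
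\end{equation}
Integrating by parts, we obtain
\begin{equation}
\label{eq:LE}
L'=\int kF\,ds\leq\frac12\int k^4\,ds\,,\qquad \frac{d}{dt}\int k^2\,ds=-2\int F^2\,ds\,.
\end{equation}
If $\gamma$ is a free elastic flow, then so is $\lambda\gamma(u,\lambda^{-4}t)$ for each $\lambda>0$.
A scale-invariant statement about one instant may therefore be checked assuming that $\mu=1$, or that $L=1$, at that instant.

\subsection{Inequalities}
\label{subsec:ineq}

Let $g$ be a smooth function on a closed curve.
We use Wirtinger's inequality $\vn{g-\overline g}_2\leq\frac{L}{2\pi}\vn{g_s}_2$, and the bound
\begin{equation}
\label{eq:sup}
\vn{g}_\infty^2\leq\overline g^{\,2}+\vn{g}_2\vn{g_s}_2\,.
\end{equation}
The latter holds because $g$ attains the value $\overline g$, while $\max g^2-\min g^2\leq\frac12\int|(g^2)_s|\,ds$.
When $L=1$ we also use the Gagliardo--Nirenberg inequality \cite{Nir59}: for integers $0\leq j<n$ and for $2\leq p\leq\infty$,
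\begin{equation}
\label{eq:GN}
\vn{g_{s^j}}_p\leq C(n,p)\,\vn{g}_2^{1-\theta}\big(\vn{g}_2+\vn{g_{s^n}}_2\big)^{\theta}\,,\qquad \theta=\frac{j+\frac12-\frac1p}{n}\,.
\end{equation}

\section{Geometric stability of circles}

Throughout this section $\gamma$ is a free elastic flow with $\omega\geq1$.
We begin with the identity on which the proof rests.

\begin{lem}
\label{lem:identity}
At a time when $\mu=1$, set $f:=k-1$ and
\begin{equation}
\label{eq:G}
G:=F-\frac12-\frac f4=f_{ss}+\frac54f+\frac32f^2+\frac12f^3\,.
\end{equation}
Then $\int f\,ds=-D$, $\int f^2\,ds=2D$, and
\begin{equation}
\label{eq:identity}
-D'=\int G^2\,ds+\frac78D+\frac14\int f^3\,ds\,.
\end{equation}
\end{lem}

\begin{proof}
As $\mu=1$, we have $\int k^2\,ds=L=2\omega\pi+D$, which gives the first two claims.
For the same reason, \eqref{eq:LE} yields $-D'=\int F(F-\frac k2)\,ds$.
Now
\[
F\Big(F-\frac k2\Big)=\Big(G+\frac12+\frac f4\Big)\Big(G-\frac f4\Big)=G^2+\frac G2-\frac f8-\frac{f^2}{16}\,.
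\]
Insert \eqref{eq:G} into the term $\frac G2$ and integrate.
Since $\int f_{ss}\,ds=0$,
\[
-D'=\int G^2\,ds+\int\Big(\frac12f+\frac{11}{16}f^2+\frac14f^3\Big)\,ds\,,
\]
and the first two claims turn this into \eqref{eq:identity}.
\end{proof}

Only the cubic term can have the wrong sign, and we control it next.

\begin{prop}
\label{prop:decay}
At any time when $D\leq\frac14$, we have $D'\leq-\frac38\mu^4D$.
\end{prop}

\begin{proof}
By scaling we may take $\mu=1$.
With $M:=\vn{f}_\infty$, Lemma \ref{lem:identity} gives
\begin{equation}
\label{eq:lower}
-D'\geq\vn{G}_2^2+\Big(\frac78-\frac M2\Big)D\,.
\end{equation}
This proves the claim if $M\leq1$ or if $\vn{G}_2^2\geq\frac12MD$.

Suppose that neither holds.
Then $M>1$ and $\vn{G}_2\vn{f}_2\leq\sqrt M D\leq M^2D$.
Multiplying \eqref{eq:G} by $f$ and integrating, we find
\[
\vn{f_s}_2^2=\int f^2\Big(\frac54+\frac32f+\frac12f^2\Big)\,ds-\int Gf\,ds
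\leq 2D\cdot\frac{13}{4}M^2+M^2D=\frac{15}2M^2D\,.
\]
Moreover $|\overline f|=D/L\leq\frac1{8\pi}$, since $L=2\omega\pi+D\geq2\pi$.
Hence \eqref{eq:sup} implies
\[
M^2\leq\frac1{64\pi^2}+\sqrt{15}\,DM\leq\Big(\frac1{64\pi^2}+\frac{\sqrt{15}}4\Big)M<M\,,
\]
contradicting $M>1$.
\end{proof}

To pass from the deficit to smooth convergence we need bounds on the derivatives of curvature.
The following estimate is standard (cf.\ \cite{DKS02,MW26}) and involves no smallness.
We include the proof for completeness.

\begin{lem}
\label{lem:higher}
If $D$ is bounded on $[0,\infty)$, then so is $y_m:=L^{2m+1}\vn{k_{s^m}}_2^2$ for each $m\geq1$.
\end{lem}

\begin{proof}
Let $P_p^q$ stand for any universal linear combination of products of $p$ factors $k_{s^j}$ carrying $q$ derivatives in total.
By \eqref{eq:evol} and induction, $\partial_tk_{s^m}=-k_{s^{m+4}}+P_3^{m+2}+P_5^m$.
Fix a time and scale so that $L=1$; this affects neither $y_m$ nor the sign of $y_m'$.
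Using also \eqref{eq:LE}, we get
\[
y_m'\leq-2\vn{k_{s^{m+2}}}_2^2+\int\big(P_4^{2m+2}+P_6^{2m}\big)\,ds+\frac{2m+1}2\vn{k}_4^4\vn{k_{s^m}}_2^2\,.
\]
After one integration by parts in the term $k^2k_{s^m}k_{s^{m+2}}$, no factor in the integral carries more than $m+1$ derivatives.

Put $N:=1+\vn{k_{s^{m+2}}}_2$.
Since $\vn{k}_2=2\omega\pi+D$ is bounded, H\"older's inequality and \eqref{eq:GN} with $n=m+2$ give
\[
\int|P_p^q|\,ds\leq CN^{(q+\frac p2-1)/(m+2)}\,,\qquad
\vn{k}_4^4\vn{k_{s^m}}_2^2\leq CN^{(2m+1)/(m+2)}
\]
for the terms above, with $C$ independent of time.
Therefore
\[
y_m'\leq-2(N-1)^2+CN^{2-\frac1{m+2}}\,.
\]
As $y_m\leq N^2$ by Wirtinger's inequality, there is a constant $R$, independent of time, such that $y_m'<0$ whenever $y_m\geq R$.
Thus $y_m\leq\max\{y_m(0),R\}$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By \eqref{eq:osc} and Wirtinger's inequality, $4\omega\pi D\leq\frac{L^3}{4\pi^2}\vn{k_s}_2^2$.
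Hence \eqref{eq:hypMW} implies \eqref{eq:hyp}, and we assume the latter.

\emph{The curvature.}
Proposition \ref{prop:decay} shows that $D'<0$ whenever $D=\frac14$.
So $D\leq\frac14$ and $D'\leq-\frac38\mu^4D$ for all time.
By Lemma \ref{lem:higher}, the curvature $k^\eta=Lk$ of the unit-length curve $\eta$ is bounded in every Sobolev norm, and in particular uniformly.
Then \eqref{eq:LE} gives $(L^4)'\leq C$, so that $\mu^4\geq(2\pi/L)^4\geq c/(1+t)$ for some $c>0$.
This is not integrable in time, and thus $D\to0$.
By \eqref{eq:osc}, $k^\eta-2\omega\pi$ tends to zero in $L^2$, and \eqref{eq:GN} with $p=\infty$ upgrades this to
\begin{equation}
\label{eq:curv}
\vn{k^\eta-2\omega\pi}_{C^m}\to0\qquad\text{for every }m\geq0\,,
\end{equation}
where derivatives are taken in the arc-length of $\eta$.

\emph{The centre.}
Let $\rho:=L/(2\omega\pi)$.
By \eqref{eq:curv} and \eqref{eq:LE}, uniformly on $\S^1$,
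\[
\rho k\to1\,,\qquad \rho^3F\to\frac12\,,\qquad \rho^4F_s\to0\,,\qquad
\rho^3\rho'=\frac1L\int(\rho k)(\rho^3F)\,ds\to\frac12\,.
\]
In particular $\rho'>0$ for large $t$, and $\rho^4/t\to2$.
From \eqref{FEF} and \eqref{eq:evol},
\[
\partial_t(\gamma+\rho\nu)=(\rho'-F)\nu+\rho F_s\tau=o(\rho^{-3})=o(\rho')\,.
\]
Since $\rho\to\infty$, integration in time gives $\gamma+\rho\nu=o(\rho)$, that is,
\begin{equation}
\label{eq:centre}
\Big\lVert\eta+\frac{\nu}{2\omega\pi}\Big\rVert_\infty\to0\,.
\end{equation}

\emph{The parametrisation.}
Because $\omega\neq0$, at each time there is a point where $\nu=(-1,0)$.
Parametrise $\eta(\cdot,t)$ by arc-length $x\in\S^1$ starting from such a point.
Then
\[
\nu=-(\cos\vartheta,\sin\vartheta)\,,\qquad \eta_x=(-\sin\vartheta,\cos\vartheta)\,,\qquad \vartheta(x,t):=\int_0^xk^\eta\,d\hat x\,,
\]
and $\vartheta\to2\omega\pi x$ in $C^\infty([0,1])$ by \eqref{eq:curv}.
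It follows that
\[
\eta(x,t)\to\frac1{2\omega\pi}(\cos2\omega\pi x,\sin2\omega\pi x)\,,
\]
uniformly by \eqref{eq:centre}, and with all derivatives by the formula for $\eta_x$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rmk:rate}]
We now know that $\vn{k/\mu-1}_\infty\to0$ and $2t\mu^4\to1$.
Undoing the scaling in \eqref{eq:lower} gives $D'\leq-(\frac7{16}-o(1))D/t$, so $D=O(t^{-\beta})$ for every $\beta<\frac7{16}$.
By \eqref{eq:osc}, Lemma \ref{lem:higher}, and \eqref{eq:GN} with $n$ large, $\vn{k^\eta_{s^m}}_\infty=O(t^{-c_1/4})$ for every $c_1<\frac78$.
Finally, $k_{s^m}=L^{-m-1}k^\eta_{s^m}$, and $L$ is comparable to $(1+t)^{1/4}$.
\end{proof}

\begin{rmk}
\label{rmk:convex}
If $k\geq0$, then $f\geq-1$ in \eqref{eq:identity}, and $D'\leq-\frac38\mu^4D$ follows with no restriction on $D$.
The conclusion of Theorem \ref{thm:stability} therefore holds, by the same proof, for every flow with $k\geq0$ at all large times.
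In particular, $\omega$-circles are the only closed self-similar solutions with $k\geq0$.
\end{rmk}

\end{document}
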